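# Dimension-free semiconcavity and gradient flows in Hellinger–Kantorovich geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laschos and Mielke proved that the squared Hellinger–Kantorovich distance over a doubling space is semiconcave on measures with two-sided density bounds relative to a locally doubling measure. We remove both doubling hypotheses, replace the density bounds by a one-sided condition on the observer, and obtain an explicit constant of optimal order. We then introduce an angle condition along rectifiable curves. It passes without loss from the base space to the Hellinger–Kantorovich, spherical Hellinger–Kantorovich and Wasserstein spaces, and it makes semiconcavity unnecessary for gradient flows. As a consequence, every proper, lower semicontinuous, geodesically semiconvex functional on either Hellinger–Kantorovich space over an Alexandrov space or an RCD(κ,N) space generates an EVI flow. No density bounds or compactness are needed.

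## 1. Introduction

Throughout, $(X,d)$ is a complete separable geodesic space, and geodesics have constant speed. The cone $\mathfrak C(Y)$ over a metric space $Y$ has apex $o$ and distance
$$d^2([x,r],[y,s])=r^2+s^2-2rs\cos(d(x,y)\wedge\pi).$$
We write $\mathsf{HK}=\mathsf{HK}_{1,4}$ for the Hellinger–Kantorovich distance on the finite measures $\mathcal M(X)$; its definition is recalled in §2. Other parameters follow by rescaling. By [LM19], $(\mathcal M(X),\mathsf{HK})$ is the cone over $(\mathcal P(X),\mathsf{SHK})$, where $\mathsf{SHK}=\arccos(1-\mathsf{HK}^2/2)\le\pi/2$ and $[\mu,r]$ corresponds to $r^2\mu$.

The squared distance to an *observer* $y$ is *$K$-semiconcave* along a geodesic $\gamma$ if $t\mapsto d^2(\gamma_t,y)-K|\gamma'|^2t^2$ is concave. We say that $X$ satisfies $(\mathrm{SC}_K)$, with $K\ge1$, if this holds whenever $\gamma$ lies in the open ball $B(y,\pi/2)$. This is the semiconcavity hypothesis of [LM19], imposed along all geodesics, as it is used in the proof there.

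The *local angle condition* (3-LAC) says that the three upper angles between three geodesics issuing from a point sum to at most $2\pi$. Alexandrov spaces with curvature bounded below, of any dimension, satisfy both conditions.

A functional $\phi:Y\to(-\infty,\infty]$ is *$\lambda$-convex* if any two points of its domain are joined by some geodesic $\gamma:[0,1]\to Y$ with
$$\phi(\gamma_\sigma)\le(1-\sigma)\phi(\gamma_0)+\sigma\phi(\gamma_1)-\tfrac\lambda2\sigma(1-\sigma)d^2(\gamma_0,\gamma_1).$$
It *generates an EVI$_\lambda$ flow* if from each point of $\overline{\operatorname{dom}\phi}$ there starts a continuous curve $u$, lying in $\operatorname{dom}\phi$ for $t>0$, such that
$$\frac12\frac{d^+}{dt}d^2(u_t,z)+\frac\lambda2d^2(u_t,z)\le\phi(z)-\phi(u_t)\qquad(t>0,\ z\in\operatorname{dom}\phi).$$
Such a flow is unique and $\lambda$-contractive, and the minimizing movement scheme converges to it [MS20].

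### Previous results

The distance $\mathsf{HK}^2$ is not globally semiconcave, even over planar domains [LMS16, §5.6]. Laschos and Mielke [LM19, §4] proved two substitutes.

* The local angle condition holds in $X$ if and only if it holds for $\mathsf{HK}$, and if and only if it holds for $\mathsf{SHK}$.
* Let $X$ be doubling and satisfy $(\mathrm{SC}_K)$, and let $\mathcal L$ be a finite locally doubling measure. Then $\mathsf{HK}^2$ is semiconcave for endpoints and observers in $\mathcal M_\delta=\{\mu:\delta\mathcal L\le\mu\le\delta^{-1}\mathcal L\}$, and $\mathsf{SHK}^2$ is semiconcave on the normalizations of these measures. The constants obtained depend on the doubling constants.

They used these results in [LM26] to construct EVI flows of internal energies $\int E(\rho)\,dx$ on compact convex subsets of $\mathbb R^n$. Laschos [La26] corrected that proof and extended it to unbounded convex domains, under conditions on $E'$. Both works rest on density bounds for the minimizing movement scheme.

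For general functionals, Savaré [Sa07] obtains EVI flows from 3-LAC together with global semiconcavity; see also [Oh09, OP17]. Over RCD spaces, EVI flows are known for continuous semiconvex functions on a locally compact base [St18], and for the entropy and internal energies on the Wasserstein space [AGS14, AMS19].

The recent preprint [Sp26] also concerns EVI flows beyond one-sided curvature bounds. Its text was not available to me, so I cannot determine its overlap with the results below, in particular with Theorem 3.

### New results

**Theorem 1.** *Let $X$ satisfy $(\mathrm{SC}_K)$. Let $C>0$ and let $\mu_0,\mu_1,\nu\in\mathcal M(X)$ satisfy $\nu\le C^2\mu_0$ and $\nu\le C^2\mu_1$.*

*(a) $\mathsf{HK}^2(\cdot,\nu)$ is $(1+2KC)$-semiconcave along every $\mathsf{HK}$-geodesic from $\mu_0$ to $\mu_1$.*

*(b) If the three measures are probabilities, $\mathsf{SHK}^2(\cdot,\nu)$ is $(1+2\pi KC)$-semiconcave along every $\mathsf{SHK}$-geodesic from $\mu_0$ to $\mu_1$.*

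*(c) In particular, for an arbitrary finite measure $\mathcal L$, the semiconcavity theorems of [LM19] hold with the constants $1+2K/\delta$ and $1+2\pi K/\delta^2$. The order $1/\delta$ of the first constant is optimal, already over a Euclidean disc.*

The remaining results need no condition on the measures. In a metric space $Y$ put
$$\langle a,y\rangle_x=\tfrac12\big(d^2(x,a)+d^2(x,y)-d^2(a,y)\big).$$
For an integer $m\ge1$ and a curve $u$ define
$$D_m(a,x,b)=\sup_{y\in Y}\Big\{-\frac2m\langle a,y\rangle_x-2m\langle b,y\rangle_x-d^2(x,y)\Big\},\tag{1}$$
$$D_m[u](t,h)=h^{-2}D_m(u_{t-mh},u_t,u_{t+h/m}).$$
This measures by how much the comparison angles that an observer makes with the past and the future of $u$ can sum to more than $\pi$. Let $\omega_m(Y)$ be the least constant such that every absolutely continuous curve with square integrable speed (every $AC^2$ curve) satisfies
$$\limsup_{h\downarrow0}D_m[u](t,h)\le\omega_m(Y)\,|u'|^2(t)\quad\text{for a.e. }t.$$

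There is also a uniform version. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. A *weak tangent* of $X$ is a pointed ultralimit of $(X,\rho_nd,x_n)$ with $\rho_n\to\infty$. Let $\omega_m^*(X)$ be the supremum of $D_m(\xi_{-m},\xi_0,\xi_{1/m})$ over all unit-speed lines $\xi$ in weak tangents of $X$, or $0$ if there are none.

**Theorem 2.** *For every $X$ and every $m$,*
$$\omega_m(X)=\omega_m(\mathcal M(X),\mathsf{HK})=\omega_m(\mathcal P(X),\mathsf{SHK})=\omega_m(\mathcal P_2(X),W_2)\le\omega_m^*(X).$$

**Theorem 3.** *Let $Y$ be $(\mathcal M(X),\mathsf{HK})$ or $(\mathcal P(X),\mathsf{SHK})$, and let $\phi$ be proper, lower semicontinuous and $\lambda$-convex on $Y$. Then $\phi$ generates an EVI$_\lambda$ flow in each of the following cases.*

*(a) $\omega_m^*(X)\to0$ as $m\to\infty$.*

*(b) $\omega_m(X)\to0$, and bounded subsets of sublevels of $\phi$ are relatively compact. The second condition is automatic for compact $X$.*

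*Case (b) also holds for $Y=X$ and for $Y=(\mathcal P_2(X),W_2)$.*

**Proposition 4.**

*(i) If $X$ satisfies $(\mathrm{SC}_K)$ and 3-LAC, then $\omega_m^*(X)\le3(K-1)/m$ for $m\ge2(K-1)$.*

*(ii) If $X$ carries an RCD(κ,N) measure of full support with $N<\infty$, then $\omega_m^*(X)=0$.*

*(iii) If $X$ is a complete Riemannian manifold, possibly with boundary, or a finite Euclidean simplicial complex, then $\omega_m(X)=0$ for the intrinsic metric.*

Thus the curvature-type hypotheses of [LM19] on the base, without doubling, give EVI flows for *all* proper, lower semicontinuous, semiconvex functionals. A lower Ricci bound in finite dimension does the same. By case (b), all such functionals on the Wasserstein space over a compact RCD(κ,N) space also have EVI flows.

The lifting argument in §4 follows the pattern of the proof for 3-LAC in [LM19], which is credited there to Savaré. The use of angles to pass from steepest descent to the EVI goes back to [Sa07] and to the theory of gradient curves in Alexandrov spaces. Splitting of tangents along curves was used for a different purpose in [NPS25].

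## 2. Preliminaries

Write $\mathfrak C=\mathfrak C(X)$ and $c(x,y)=\cos(d(x,y)\wedge\frac\pi2)$. A *random point* is a measurable map $Z=[x,r]$ from a finite measure space to $\mathfrak C$ with $\mathbb Er^2<\infty$, where $\mathbb E$ denotes the integral. It *represents* the measure $A\mapsto\mathbb E[r^21_A(x)]$.

We use the following facts from [LMS18, §§6–8]. The distance $\mathsf{HK}$ is complete and geodesic, and it metrizes weak convergence.

**(F1)** With minima over pairs $Z=[x,r]$, $W=[y,s]$ representing $\mu,\nu$,
$$\mathsf{HK}^2(\mu,\nu)=\min\mathbb E\,d^2(Z,W)=\min\mathbb E\,[r^2+s^2-2rs\,c(x,y)].$$
Call a minimizer of the first problem *optimal*. The second integrand is the smaller one. So an optimal pair minimizes both problems, and it has $d(x,y)\le\pi/2$ a.e. on $\{rs>0\}$. Multiplying $s$ by a positive constant preserves optimality.

**(F2)** $\mathsf{HK}^2(\mu,\nu)=\sup\{\int(1-f)\,d\mu+\int(1-g)\,d\nu\}$. The supremum is over $f,g\in C_b(X)$ with positive infima and $f(x)g(y)\ge c^2(x,y)$.

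**(F3)** ([LMS18, Thm. 8.4].) Every $AC^2$ curve $(\mu_t)_{t\in[0,1]}$ is represented by a random $AC^2$ curve $(Z_t)$ in $\mathfrak C$ with $\mathbb E|Z'|^2(t)=|\mu'|^2(t)$ for a.e. $t$.

If $(\mu_t)$ is a geodesic, then $\mathbb E\int|Z'|^2\le\mathbb E\,d^2(Z_0,Z_1)$. In that case almost every path is a geodesic and $(Z_0,Z_1)$ is optimal.

We need the following standard form of gluing.

**Lemma 5.** *Let a family of random points be given, one of which, $Z$, represents $\mu$. Let $\nu\in\mathcal M(X)$. On an enlarged measure space there is $W$ representing $\nu$ such that $(Z,W)$ is optimal. Integrals of 2-homogeneous functions of the old random points are unchanged.*

*Proof.* Let $\Pi$ be the law of an optimal pair $([x,r],[y,s])$ for $(\mu,\nu)$. The $x$-marginal of $r^2\Pi$ is $\mu$. Let $k_x$ be the conditional law of $[y,s/r]$ given $x$ under $r^2\Pi$. Given $Z=[x,r]$, draw $[y,q]$ from $k_x$ and put $W=[y,rq]$.

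Then add a disjoint copy of $(\{r=0\},\Pi)$ to the measure space. On it, all old points equal $o$ and $W$ is the second coordinate. Now $\mathbb EF(Z,W)=\int F\,d\Pi$ for every 2-homogeneous Borel function $F\ge0$, which gives the claim. ∎

## 3. Proof of Theorem 1

The proof in [LM19] bounds the growth factor $s/r$ pointwise, and this is where doubling enters. We replace that bound by a stable maximum principle in $L^2$.

**Lemma 6.** *Let $([x,r],[y,s])$ be optimal for $(\mu,\nu)$, and let $\nu\le C^2\mu'$. Then*
$$\mathbb E\,(s-Cr)_+^2\le C^2\,\mathsf{HK}^2(\mu,\mu').$$

*Proof.* Replacing $s$ by $s/C$, assume $C=1$. Let $(f,g)$ be $\varepsilon$-optimal in (F2) for $(\mu,\nu)$. Abbreviating $f=f(x)$, $g=g(y)$ and $c=c(x,y)$, this means
$$\mathbb E[r^2f+s^2g-2rsc]\le\varepsilon.$$
Since $c\le1$, the pairs $(f\vee1,g\wedge1)$ and $(F,G)=(f\wedge1,g\vee1)$ are both admissible in (F2). Use the first one for $(\mu,\mu')$. As $\mu'\ge\nu$, we get
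$$\mathbb E[s^2(1-g)_+-r^2(f-1)_+]\le\mathsf{HK}^2(\mu,\mu').$$
Adding the two inequalities gives
$$\mathbb E[r^2F+s^2G-2rsc]\le\mathsf{HK}^2(\mu,\mu')+\varepsilon.$$
The integrand is nonnegative because $FG\ge c^2$. Where $s>r$, it exceeds $(s-r)^2$ by
$$s^2(G-1)-r^2(1-F)+2rs(1-c)\ge rs(F+G-2c)\ge0.$$
Let $\varepsilon\to0$. ∎

Let $r_te^{i\theta_t}$, $t\in[0,1]$, be the planar segment from $r_0>0$ to $r_1e^{i\Theta}$, where $r_1>0$ and $0<\Theta\le\pi/2$. Then
$$r^2\theta'=r_0r_1\sin\Theta,\qquad r''=r\theta'^2,\qquad\big(r\,f(\theta)\big)''=r\theta'^2\,(f''+f)(\theta).\tag{2}$$
For continuous $f$ the last identity holds in the sense of distributions.

**Lemma 7.** *Assume $(\mathrm{SC}_K)$. Let $[x_t,r_t]$, $t\in[0,1]$, be a geodesic of length $\ell$ in $\mathfrak C$, with $d(x_0,x_1)\le\pi/2$ if $r_0r_1>0$. Then $t\mapsto r_t\,(K+c(x_t,y))$ is convex for every $y\in X$. On $(0,1)$,*
$$(r^2)''=2\ell^2,\qquad rr''\le\ell^2,\qquad0\le r''\le\frac{\ell}{2t(1-t)}.$$

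*Proof.* If the geodesic lies on a ray, then $r$ is affine, $x$ is constant, and all claims are clear. Otherwise $x_t=\gamma(\theta_t)$, where $\gamma$ is a unit-speed geodesic of $X$ and $r,\theta$ are as in (2) [BH99, Prop. I.5.10].

The planar segment has speed $\ell$, so $(r^2)''=2\ell^2$ and $r\theta'\le\ell$. Moreover,
$$r_t^2\ge(1-t)^2r_0^2+t^2r_1^2\ge2t(1-t)r_0r_1,$$
so $\theta'\le1/(2t(1-t))$. The bounds on $r''=r\theta'^2$ follow.

Put $v(\theta)=d^2(\gamma(\theta),y)$ and $\chi(\theta)=c(\gamma(\theta),y)$. On $[0,\pi^2/4]$ the function $\cos\sqrt v$ is convex in $v$, with derivative in $[-\frac12,0]$. So near an interior point $\bar\theta$ with $v(\bar\theta)<\pi^2/4$, condition $(\mathrm{SC}_K)$ gives, for some $p\in\mathbb R$,
$$\chi(\theta)\ge\chi(\bar\theta)+p(\theta-\bar\theta)-\tfrac K2(\theta-\bar\theta)^2.$$
At all other interior points this holds with $p=0$, because there $\chi\ge0=\chi(\bar\theta)$. Hence $\chi''\ge-K$. Thus $f=K+\chi$ satisfies $f''+f\ge0$, and (2) gives the convexity. ∎

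**Proof of (a).** Let $(\mu_t)$ be a geodesic of length $L$, represented by $Z_t=[x_t,r_t]$ as in (F3). The random length $\ell$ satisfies $\mathbb E\ell^2=L^2$. Put $H(t)=\mathsf{HK}^2(\mu_t,\nu)$.

Fix $t\in(0,1)$. By Lemma 5, choose $W=[y,s]$ representing $\nu$ with $(Z_t,W)$ optimal. By (F1),
$$H(t')\le\mathbb E[r_{t'}^2+s^2-2s\,r_{t'}c(x_{t'},y)]$$
for all $t'$, with equality at $t'=t$. Write $\Delta_hH=h^{-2}(H(t+h)+H(t-h)-2H(t))$. Lemma 7 gives
$$\Delta_hH\le2L^2+2K\,\mathbb E[s\,\Delta_hr].$$
For small $h$, the last integrand is dominated by a constant multiple of $s\ell$. Hence
$$\limsup_{h\to0}\Delta_hH\le2L^2+2K\,\mathbb E[s\,r_t''].$$

Apply Lemma 6 with $\mu'=\mu_0$ and with $\mu'=\mu_1$. This gives $\|(s-Cr_t)_+\|_{L^2}\le C\min(t,1-t)L$. Therefore
$$\mathbb E[s\,r_t'']\le C\,\mathbb E[r_tr_t'']+\frac{\mathbb E[(s-Cr_t)_+\,\ell]}{2t(1-t)}\le CL^2+\frac{\min(t,1-t)}{2t(1-t)}\,CL^2\le2CL^2.$$
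The continuous function $H(t)-(1+2KC)L^2t^2$ thus has nonpositive upper symmetric second derivative everywhere. By Schwarz's theorem it is concave. ∎

**Proof of (b).** Let $(\bar\mu_\theta)_{0\le\theta\le\Theta}$ be a unit-speed $\mathsf{SHK}$-geodesic from $\mu_0$ to $\mu_1$, so $\Theta\le\pi/2$. Put $\rho(\theta)=\mathsf{SHK}(\bar\mu_\theta,\nu)$ and $F=\cos\rho$.

Write $(1-t)+te^{i\Theta}=R_te^{i\theta_t}$. Then $R_t^2\bar\mu_{\theta_t}$ is an $\mathsf{HK}$-geodesic from $\mu_0$ to $\mu_1$ of length $L=2\sin(\Theta/2)$. Along it, $H=R^2+1-2RF(\theta)$. Part (a) gives $(RF(\theta))''\ge-2KCL^2$. Since $R\theta'^2=R^{-3}\sin^2\Theta\ge L^2/2$, formula (2) yields
$$F''+F\ge-4KC.$$
In particular $F$ is semiconvex. Also $|F'|\le\sin\rho$ a.e., because $\rho$ is 1-Lipschitz. The function $\arccos^2$ is smooth on $[0,1]$. The chain rule, with the coefficients extended continuously to $\rho=0$, gives in the sense of measures
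$$(\rho^2)''=-\frac{2\rho}{\sin\rho}F''+\frac{2(1-\rho\cot\rho)}{\sin^2\rho}F'^2\le2+8KC\frac\rho{\sin\rho}\le2+4\pi KC.\qquad∎$$

**Proof of (c).** One may take $C=1/\delta$ on $\mathcal M_\delta$, and $C=1/\delta^2$ on the normalized measures.

For optimality let $X$ be the closed unit disc, and put
$$J=\tfrac12H(0)+\tfrac12H(1)-H(\tfrac12)-\tfrac14L^2.$$
If $H$ is $K'$-semiconcave, then $K'\ge1+4J/L^2$. Write $H(t)=\mu_t(X)+\nu(X)-2B(t)$, where $B(t)=\max\mathbb E[rsc]$ by (F1). The mass $\mu_t(X)$ has second derivative $2L^2$, so $J=2B(\frac12)-B(0)-B(1)$.

Let $\mu_0,\mu_1,\nu$ be the unit Dirac masses at $(-\frac12,0)$, $(\frac12,0)$ and $(0,\frac12)$. Optimality forces $r_0=r_1$ in (F3). So the midpoint is unique, and it is the mass $\cos^2\frac12$ at the origin. Hence
$$J=2\big(\cos^2\tfrac12-\cos\tfrac1{\sqrt2}\big)>0.$$
Put $\mathcal L=\mu_0+\mu_1+\nu$ and add $\varepsilon\mathcal L$ to all three measures. By compactness and uniqueness of the limiting midpoint, $J>0$ persists for some fixed $\varepsilon\in(0,\frac12)$.

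Now multiply the geodesic by $1/q$ and the observer by $q\ge1$. Then $J$ is unchanged and $L^2$ is divided by $q$. The endpoints and the observer lie in $\mathcal M_\delta$ with $\delta=\varepsilon/q$. So $K'-1$ is at least a positive constant times $1/\delta$. ∎

## 4. Angles along curves

We first record two elementary properties of $D_m$.

**(D1)** Put $N=d(a,x)/m+m\,d(b,x)$. Since $|\langle a,y\rangle_x|\le d(x,a)d(x,y)$, the expression in (1) is at most $2Nd(x,y)-d^2(x,y)$. It vanishes at $y=x$. So $0\le D_m\le N^2$, and only observers with $d(x,y)\le2N$ matter. Consequently $D_m$ is continuous and commutes with pointed ultralimits.

**(D2)** $D_m$ scales like a squared distance and is additive on $\ell^2$-products. In a Hilbert space,
$$D_m(a,x,b)=|(a-x)/m+m(b-x)|^2.$$
So for a curve in a Hilbert space, $D_m[u](t,h)\to0$ at every point of differentiability.

**Lemma 8.** *Let $z_t=[x_t,r_t]$ be an $AC^2$ curve in the cone over a metric space $Y$. For a.e. $t$ with $r_t>0$,*
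$$D_m[z](t,h)=r_t^2\,D_m[x](t,h)+o(1)\qquad(h\downarrow0).$$
*Moreover, $\omega_m(\mathfrak C(Y))=\omega_m(Y)$.*

*Proof.* We have
$$d^2([x,r],[y,s])=(r-s)^2+4rs\sin^2\frac{d(x,y)\wedge\pi}2.\tag{3}$$
On $\{r>0\}$ the curves $x$ and $r$ are therefore locally $AC^2$, and $|z'|^2=r'^2+r^2|x'|^2$ a.e. Within distance $O(h)$ of $z_t$, squared distances agree up to $O(h^3)$ with those of the product $\mathbb R\times(Y,r_td)$. The first claim follows from (D1) and (D2).

At a.e. $t$ with $r_t=0$ the speed of $z$ vanishes, so $D_m[z](t,h)\to0$ by (D1). Hence $\omega_m(\mathfrak C(Y))\le\omega_m(Y)$. Curves with $r\equiv1$ give the reverse inequality. ∎

**Lemma 9.** *If $A,Z,B$ represent $\alpha,\mu,\beta\in\mathcal M(X)$, then*
$$D_m(\alpha,\mu,\beta)\le\mathbb ED_m(A,Z,B)+\frac1m\big[\mathbb Ed^2(A,Z)-\mathsf{HK}^2(\alpha,\mu)\big]+m\big[\mathbb Ed^2(B,Z)-\mathsf{HK}^2(\beta,\mu)\big].$$

*Proof.* The expression in (1) equals
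$$\tfrac1m\big(d^2(a,y)-d^2(a,x)\big)+m\big(d^2(b,y)-d^2(b,x)\big)-\big(1+m+\tfrac1m\big)d^2(x,y).$$
Given an observer $\nu$, choose $W$ by Lemma 5. Then $\mathsf{HK}^2(\mu,\nu)=\mathbb Ed^2(Z,W)$, while $\mathsf{HK}^2(\alpha,\nu)\le\mathbb Ed^2(A,W)$ and $\mathsf{HK}^2(\beta,\nu)\le\mathbb Ed^2(B,W)$. Substitute these, and apply (1) in $\mathfrak C$ under the integral. ∎

**Proof of Theorem 2.** Represent an $AC^2$ curve $(\mu_t)$ by $(Z_t)$ as in (F3). Then
$$\mathsf{HK}^2(\mu_t,\mu_{t+\sigma})\le\mathbb Ed^2(Z_t,Z_{t+\sigma})\le\sigma\int_t^{t+\sigma}|\mu'|^2.$$
For a.e. $t$, both outer terms equal $\sigma^2|\mu'|^2(t)+o(\sigma^2)$ as $\sigma\to0$. So Lemma 9 gives
$$D_m[\mu](t,h)\le\mathbb ED_m[Z](t,h)+o(1).$$
By (D1), $D_m[Z](t,h)\le4G(t)^2$, where $G$ is the uncentred Hardy–Littlewood maximal function of $|Z'|$. The $L^2$ maximal inequality shows that $\mathbb EG(t)^2<\infty$ for a.e. $t$. Fubini's theorem and the reverse Fatou lemma now give
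$$\limsup_{h\downarrow0}D_m[\mu](t,h)\le\omega_m(\mathfrak C)\,|\mu'|^2(t)\quad\text{for a.e. }t.$$

The map $x\mapsto\delta_x$ into $(\mathcal P(X),\mathsf{SHK})$ preserves distances up to $\pi/2$. Enlarging the set of observers can only increase $D_m$. Together with two applications of Lemma 8, this gives
$$\omega_m(X)\le\omega_m(\mathsf{SHK})=\omega_m(\mathsf{HK})\le\omega_m(\mathfrak C)=\omega_m(X).$$
For $W_2$, use the same argument with random points of $X$. The usual gluing lemma replaces Lemma 5. Lisini's theorem [Li07], which is (F3) for $W_2$, replaces (F3).

Finally, let $u$ be an $AC^2$ curve in $X$. By metric differentiability ([Ki94], applied after reparametrization by arclength), for a.e. $t$ we have
$$d(u_s,u_{s'})=|u'|(t)\,|s-s'|+o(|s-t|+|s'-t|).$$
If $|u'|(t)>0$, every blow-up of $u$ at $t$ is therefore a line in a weak tangent. If $|u'|(t)=0$, then $D_m[u](t,h)\to0$. By (D1) and scaling, $\omega_m(X)\le\omega_m^*(X)$. ∎

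**Proof of Proposition 4.** (i) Put $k=K-1$ and $|p|=d(x,p)$. Let $p,q$ be close to $x$, and let $\theta_{pq}$ be the upper angle between geodesics from $x$ to $p$ and to $q$. The first variation inequality, valid in any metric space, bounds the initial derivative of $d^2(\cdot,q)$ along the first geodesic by $-2|p||q|\cos\theta_{pq}$. With $(\mathrm{SC}_K)$ and symmetry this gives
$$-2\langle p,q\rangle_x\le-2|p||q|\cos\theta_{pq}+k\min(|p|,|q|)^2.\tag{4}$$

Let $a,x,b$ be the points $\xi_{-m},\xi_0,\xi_{1/m}$ of a line in a weak tangent, and let $\rho=d(x,y)>0$. Choose approximating points and geodesics in $X$, and take ultralimits of the three angles. These limits satisfy (4) and sum to at most $2\pi$.

For the pair $(a,b)$, inequality (4) reads $2\le-2\cos\theta_{ab}+k/m^2$. Equivalently, $2\cos(\theta_{ab}/2)\le\sqrt k/m$. Hence
$$\cos\theta_{ay}+\cos\theta_{by}=2\cos\frac{\theta_{ay}+\theta_{by}}2\cos\frac{\theta_{ay}-\theta_{by}}2\ge-2\cos\frac{\theta_{ab}}2\ge-\frac{\sqrt k}m.$$
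Now apply (4) to $(a,y)$ and $(b,y)$. For $m\ge2k$, the expression in (1) is at most
$$\frac{2\rho\sqrt k}m+\frac{k\rho^2}m+\frac km-\rho^2\le\frac{2k}{m^2}+\frac km\le\frac{3k}m.$$

(ii) By Gromov compactness and stability of the RCD condition [GMS15], every weak tangent carries an RCD(0,N) measure. Gigli's splitting theorem [Gi13] says that such a space, if it contains a line, is the product of $\mathbb R$ with an RCD(0,N−1) space or with a point. Iterating, the weak tangent is $\mathbb R^j\times T'$ with no line in $T'$. Every line is then constant in $T'$, and (D2) applies.

(iii) On a manifold, use a chart onto a ball or half-ball in which the metric tensor is Euclidean at $u_t$. Distances near $u_t$ are Euclidean up to a factor $1+o(1)$, and $u$ is differentiable a.e. So (D1) and (D2) apply.

Near a point of an open face $F$, a simplicial complex is the product of $F$ with a cone. For a.e. $t$ with $u_t\in F$, the first component of $u$ is differentiable and the second has zero speed. Again (D1) and (D2) apply. ∎

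## 5. A uniform estimate

To dispense with compactness we need a finite form of Theorem 2. For a chain $z_0,\dots,z_M$ in a metric space put
$$S=\sum_{k=0}^{M-1}d^2(z_k,z_{k+1}),\qquad\mathrm{Ex}=S-\frac{d^2(z_0,z_M)}M.$$
By the triangle and Cauchy–Schwarz inequalities, $\mathrm{Ex}\ge0$, and every subchain $z_i,\dots,z_j$ has excess at most $\mathrm{Ex}$.

**Lemma 10.** *Fix $m$ and $\eta>0$, and write $\omega^*=\omega_m^*(X)$. There are $M\ge2m^2$ and $A<\infty$ such that every chain $z_0,\dots,z_M$ in $\mathfrak C$ or in $(\mathcal M(X),\mathsf{HK})$ satisfies*
$$\sum_{k=m^2}^{M-1}D_m(z_{k-m^2},z_k,z_{k+1})\le m^2(\omega^*+\eta)\,S+A\,\mathrm{Ex}.\tag{5}$$

*Proof.* **Step 1: far from the apex.** We claim that there is an integer $R\ge m^2$ with the following property. If $z_{-R},\dots,z_R\in\mathfrak C$ satisfy $d(z_0,o)\ge R$ and
$$\big|d(z_i,z_j)-|i-j|\big|\le1/R\quad\text{for all }i,j,\tag{6}$$
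then $D_m(z_{-m^2},z_0,z_1)\le m^2(\omega^*+\eta/2)$.

Otherwise take counterexamples for $R=n\to\infty$, centred at $[x_n,r_n]$. By (3), the pointed ultralimit of the cones is $\mathbb R\times T$, where $T$ is the weak tangent defined by $(X,r_nd,x_n)$. The limit points $(z_k)_{k\in\mathbb Z}$ satisfy $d(z_i,z_j)=|i-j|$. Joining consecutive ones by geodesics gives a line.

The first component of this line is affine. The second is constant, or is a line of speed $q\le1$ in $T$. Rescalings of $T$ are again weak tangents, so (D2) gives $D_m(z_{-m^2},z_0,z_1)\le m^2q^2\omega^*$. Since $D_m$ commutes with ultralimits, this is a contradiction.

**Step 2: chains in $\mathfrak C$.** Choose $M\ge2m^2$ with $16(4R+1)\le\eta M/2$. The case $S=0$ is trivial, so by dilation we may assume $S=M$.

If $\mathrm{Ex}=0$, then $d(z_i,z_j)=|i-j|$ for all $i,j$. The pseudometrics on $\{0,\dots,M\}$ with $S=M$ form a compact set. Hence there is $\delta>0$ such that $\mathrm{Ex}\le\delta$ implies (6).

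Suppose $\mathrm{Ex}\le\delta$. By (6), at most $2R+1$ points of the chain have $d(z_k,o)<R$. At most $2R$ indices satisfy $k<R$ or $k>M-R$. By (D1), each of these indices contributes at most $16m^2$ to the sum. Step 1 applies to all other indices, and (5) follows.

If $\mathrm{Ex}>\delta$, the left side of (5) is bounded in terms of $m$ and $M$ by (D1). So (5) holds once $A$ is large.

**Step 3: chains of measures.** Given $\mu_0,\dots,\mu_M$, use Lemma 5 repeatedly to find representatives $Z_k$ with all consecutive pairs optimal. Then $\mathbb ES(Z)=S(\mu)$ and $\mathbb E\,\mathrm{Ex}(Z)\le\mathrm{Ex}(\mu)$. Moreover,
$$\mathbb Ed^2(Z_{k-m^2},Z_k)\le m^2\sum_{j=k-m^2}^{k-1}\mathsf{HK}^2(\mu_j,\mu_{j+1})\le\mathsf{HK}^2(\mu_{k-m^2},\mu_k)+m^2\,\mathrm{Ex}(\mu).$$
Lemma 9 and Step 2 give (5) with $A+mM$ in place of $A$. ∎

For a metric space $Y$, let $\mathbf Y$ be the set of bounded sequences in $Y$ with the pseudodistance $d(\mathbf y,\mathbf z)=\lim_{\mathcal U}d(y_n,z_n)$. We do not identify sequences at distance zero. Points of $Y$ are regarded as constant sequences.

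**Corollary 11.** *Let $\omega_m^*(X)\to0$, and let $Y$ be $(\mathcal M(X),\mathsf{HK})$ or $(\mathcal P(X),\mathsf{SHK})$. Every Lipschitz curve $\mathbf u:[0,T]\to\mathbf Y$ satisfies*
$$\liminf_{m\to\infty}\ \liminf_{h\downarrow0}D_m[\mathbf u](t,h)=0\quad\text{for a.e. }t.\tag{7}$$

*Proof.* Consider $\mathsf{HK}$ first. Inequality (5) passes to $\mathbf Y$ by (D1). Extend $\mathbf u$ to $\mathbb R$ by constants and put $\mathcal E=\int|\mathbf u'|^2$.

Apply (5) to $z_k=\mathbf u_{t+kh/m}$, integrate over $t\in\mathbb R$, and divide by $h^2$. The left side becomes $(M-m^2)\int D_m[\mathbf u](t,h)\,dt$. By dominated convergence, $h^{-2}\int S\,dt\to M\mathcal E/m^2$ and $h^{-2}\int\mathrm{Ex}\,dt\to0$. Since $M\ge2m^2$ and $\eta$ is arbitrary,
$$\limsup_{h\downarrow0}\int D_m[\mathbf u](t,h)\,dt\le2\,\omega_m^*(X)\,\mathcal E.$$
Two applications of Fatou's lemma give (7).

Up to points at distance zero, the space $\mathbf Y$ for $\mathsf{HK}$ is the cone over the space $\mathbf Y$ for $\mathsf{SHK}$. So the spherical case follows from Lemma 8 with $r\equiv1$. ∎

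## 6. Proof of Theorem 3

In all cases $Y$ is complete. Put $\Lambda=\max(-\lambda,0)$, and let $|\partial\phi|(x)=\limsup_{y\to x}(\phi(x)-\phi(y))_+/d(x,y)$ be the slope. Convexity gives
$$\phi(y)\ge\phi(x)-|\partial\phi|(x)\,d(x,y)-\tfrac\Lambda2d^2(x,y).\tag{8}$$
By lower semicontinuity, $\phi$ is bounded below near any point $x_*$ of its domain. Convexity then gives $\phi\ge-B_0(1+d^2(x_*,\cdot))$ for some $B_0$.

**Step 1: discrete solutions.** We use a scheme relaxed by Ekeland's principle, as in [MS20]. Let $x_0\in\operatorname{dom}\phi$ and let $\tau>0$ be small. Given $x_{k-1}$, Ekeland's principle provides a point $x_k$ that minimizes
$$y\mapsto\phi(y)+\frac{d^2(x_{k-1},y)}{2\tau}+\tau^2d(x_k,y)$$
and satisfies $\phi(x_k)+d^2(x_{k-1},x_k)/(2\tau)\le\phi(x_{k-1})$. With $v_k=d(x_{k-1},x_k)/\tau$, minimality gives
$$|\partial\phi|(x_k)\le v_k+\tau^2.\tag{9}$$
Since $x_1\to x_0$ as $\tau\to0$, points of finite slope are dense in $\operatorname{dom}\phi$. From now on assume $|\partial\phi|(x_0)<\infty$.

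Test minimality along a geodesic from $x_k$ to $x_{k-1}$ on which the convexity inequality holds, and let the parameter tend to $0$. This gives the first inequality below. The second is (8).
$$\big(1-\tfrac{\Lambda\tau}2\big)\tau v_k^2-\tau^3v_k\le\phi(x_{k-1})-\phi(x_k)\le\tau v_k|\partial\phi|(x_{k-1})+\tfrac\Lambda2\tau^2v_k^2.$$
Hence $(1-\Lambda\tau)v_k\le|\partial\phi|(x_{k-1})+\tau^2$.

Fix $T>0$. By (9) and the discrete Gronwall lemma there is $B$, independent of small $\tau$, such that for $k\tau\le T+1$
$$v_k\le B,\qquad v_{k+1}\le v_k+B\tau,\qquad\tau v_k^2-B\tau^2\le\phi(x_{k-1})-\phi(x_k)\le B\tau.\tag{10}$$
Put $U_\tau(t)=x_{\lceil t/\tau\rceil}$ and $V_\tau(t)=v_{\lceil t/\tau\rceil}$.

**Step 2: a limit curve in $\mathbf Y$.** Let $\tau_n\to0$. By (10) and Helly's theorem, after passing to a subsequence, $V_{\tau_n}\to g$ pointwise on $(0,T]$, and $g(t)-Bt$ is nonincreasing. Define
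$$\mathbf u_t=(U_{\tau_n}(t))_n,\qquad\Phi(\mathbf y)=\lim_{\mathcal U}\phi(y_n),\qquad e(t)=\Phi(\mathbf u_t).$$
By (8)–(10), both $\mathbf u$ and $e$ are Lipschitz. For $s<t$ and $\mathbf y\in\mathbf Y$,
$$d(\mathbf u_s,\mathbf u_t)\le\int_s^tg,\qquad e(s)-e(t)\ge\int_s^tg^2,\tag{11}$$
$$\Phi(\mathbf y)\ge e(t)-g(t)\,d(\mathbf u_t,\mathbf y)-\tfrac\Lambda2d^2(\mathbf u_t,\mathbf y).\tag{12}$$

The curve $\mathbf u$ satisfies (7). In case (a) this is Corollary 11. In case (b), compactness shows that each $\mathbf u_t$ is at distance zero from a point $u_t\in Y$. Then $u$ is Lipschitz, $D_m[\mathbf u]=D_m[u]$ by (D1), and $\omega_m(Y)\to0$ by Theorem 2.

**Step 3: the limit curve satisfies the EVI.** Fix $\mathbf z\in\mathbf Y$ with $\Phi(\mathbf z)<\infty$. Let $t\in(0,T)$ be a time at which $g$ is continuous, (7) holds, and $P=\frac d{dt}d^2(\mathbf u_t,\mathbf z)$ exists. Almost every $t$ qualifies. Write
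$$x=\mathbf u_t,\qquad g=g(t),\qquad R=d(x,\mathbf z),\qquad Q=\Phi(\mathbf z)-e(t)-\tfrac\lambda2R^2.$$
We claim that $P\le2Q$.

Fix $m$ and $\varepsilon>0$. All error terms below refer to $h\downarrow0$. Put $a=\mathbf u_{t-mh}$, $b=\mathbf u_{t+h/m}$ and $\sigma=\varepsilon h$. Convexity, applied term by term, gives $y\in\mathbf Y$ with
$$d(x,y)=\sigma R,\qquad d(y,\mathbf z)=(1-\sigma)R,\qquad\Phi(y)\le e(t)+\sigma Q+o(h).$$

*The future.* The triangle inequality gives $d^2(b,\mathbf z)\le d^2(b,y)/\sigma+d^2(y,\mathbf z)/(1-\sigma)$. Hence
$$\sigma\big(d^2(b,\mathbf z)-R^2\big)\le d^2(b,y)-\sigma^2R^2=d^2(b,x)-2\langle b,y\rangle_x.$$
Multiply by $m/h^2$ and use (11):
$$\varepsilon P\le\frac{g^2}m-\frac{2m}{h^2}\langle b,y\rangle_x+o(1).\tag{13}$$

*The past.* By (11), $e(t-mh)\ge e(t)+mhg^2+o(h)$ and $d(a,x)\le mhg+o(h)$. In particular $d(a,y)=O(h)$. Apply (12) at time $t-mh$, and then Young's inequality:
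$$\sigma Q\ge mhg^2-g\,d(a,y)+o(h)\ge\frac{m^2h^2g^2-d^2(a,y)}{2mh}+o(h)\ge\frac{d^2(a,x)-d^2(a,y)}{2mh}+o(h).$$
The last numerator equals $2\langle a,y\rangle_x-\sigma^2R^2$. Thus
$$-2\varepsilon Q\le\frac{\varepsilon^2R^2}m-\frac2{mh^2}\langle a,y\rangle_x+o(1).\tag{14}$$

Add (13) and (14), and use (1):
$$\varepsilon(P-2Q)\le D_m[\mathbf u](t,h)+\varepsilon^2R^2+\frac{g^2+\varepsilon^2R^2}m+o(1).$$
Take the lower limit in $h$ and then in $m$. By (7), $P-2Q\le\varepsilon R^2$. Letting $\varepsilon\to0$ proves the claim.

Since $\mathbf u$ and $e$ are Lipschitz, integration gives, for every $t\in[0,T)$,
$$d^2(\mathbf u_{t+h},\mathbf z)-d^2(\mathbf u_t,\mathbf z)\le h\big[2\Phi(\mathbf z)-2e(t)-\lambda d^2(\mathbf u_t,\mathbf z)\big]+O(h^2).\tag{15}$$
The error is uniform for $\mathbf z$ in bounded sets.

**Step 4: convergence in $Y$.** Let $\mathbf w$ be a second curve as in Step 2, built from the same $x_0$ and another sequence of step sizes. Apply (15) to $\mathbf u$ with observer $\mathbf w_t$, and to $\mathbf w$ with observer $\mathbf u_{t+h}$. In the sum, the energies cancel up to $O(h^2)$. Hence
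$$\frac{d^+}{dt}d^2(\mathbf u_t,\mathbf w_t)\le-2\lambda\,d^2(\mathbf u_t,\mathbf w_t),$$
and so $d(\mathbf u_t,\mathbf w_t)=0$ on $[0,T]$.

Suppose that $U_\tau(t)$ were not Cauchy as $\tau\to0$. Then we could choose the two sequences of step sizes, and their subsequences, so that $d(\mathbf u_t,\mathbf w_t)>0$. This is impossible, so $u_t=\lim_{\tau\to0}U_\tau(t)$ exists in $Y$ for all $t\ge0$.

We have $d(u_t,\mathbf u_t)=0$, and $\phi(u_t)\le e(t)$ by lower semicontinuity. So (15), applied to constant sequences $\mathbf z$, shows that $u$ is an EVI$_\lambda$ solution starting from $x_0$.

Finally, the set of initial points of EVI$_\lambda$ solutions is closed in a complete space. This follows from $\lambda$-contraction and the integral form of the EVI [MS20, §3]. That set contains all points of finite slope, and therefore contains $\overline{\operatorname{dom}\phi}$. ∎

## References

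[AGS14] L. Ambrosio, N. Gigli, G. Savaré, *Metric measure spaces with Riemannian Ricci curvature bounded from below*, Duke Math. J. 163 (2014).

[AMS19] L. Ambrosio, A. Mondino, G. Savaré, *Nonlinear diffusion equations and curvature conditions in metric measure spaces*, Mem. Amer. Math. Soc. 262 (2019).

[BH99] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Gi13] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.

[GMS15] N. Gigli, A. Mondino, G. Savaré, *Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows*, Proc. Lond. Math. Soc. 111 (2015).

[Ki94] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994).

[La26] V. Laschos, *Convex energies and EVI flows in Hellinger–Kantorovich geometry*, arXiv:2611.40057.

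[Li07] S. Lisini, *Characterization of absolutely continuous curves in Wasserstein spaces*, Calc. Var. Partial Differential Equations 28 (2007).

[LM19] V. Laschos, A. Mielke, *Geometric properties of cones with applications on the Hellinger–Kantorovich space, and a new distance on the space of probability measures*, J. Funct. Anal. 276 (2019); arXiv:1712.01888.

[LM26] V. Laschos, A. Mielke, *Evolutionary variational inequalities on the Hellinger–Kantorovich and spherical Hellinger–Kantorovich spaces*, Comm. Partial Differential Equations 51 (2026); arXiv:2207.09815.

[LMS16] M. Liero, A. Mielke, G. Savaré, *Optimal transport in competition with reaction: the Hellinger–Kantorovich distance and geodesic curves*, SIAM J. Math. Anal. 48 (2016).

[LMS18] M. Liero, A. Mielke, G. Savaré, *Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures*, Invent. Math. 211 (2018).

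[MS20] M. Muratori, G. Savaré, *Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties*, J. Funct. Anal. 278 (2020).

[NPS25] J. Núñez-Zimbrón, E. Pasqualetto, E. Soultanis, *Spaces with Riemannian curvature bounds are universally infinitesimally Hilbertian*, arXiv:2508.05483.

[Oh09] S. Ohta, *Gradient flows on Wasserstein spaces over compact Alexandrov spaces*, Amer. J. Math. 131 (2009).

[OP17] S. Ohta, M. Pálfia, *Gradient flows and a Trotter–Kato formula of semi-convex functions on CAT(1)-spaces*, Amer. J. Math. 139 (2017).

[Sa07] G. Savaré, *Gradient flows and diffusion semigroups in metric spaces under lower curvature bounds*, C. R. Math. Acad. Sci. Paris 345 (2007).

[Sp26] *Splitting the squared distance: EVI gradient flows beyond one-sided curvature*, arXiv:2612.09936.

[St18] K.-T. Sturm, *Gradient flows for semiconvex functions on metric measure spaces: existence, uniqueness, and Lipschitz continuity*, Proc. Amer. Math. Soc. 146 (2018).
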